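# Separating Invalid Instruments from Heterogeneous Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for selecting valid instrumental variables (IVs) look for instruments that agree with each other. Under heterogeneous treatment effects, valid IVs disagree too. We show that with many independent instruments these two sources of disagreement can be told apart. Each unit may have its own first-stage coefficients, its own smooth dose-response function and arbitrary direct effects, and there may be several treatments. If violations occur independently across instruments and obey a majority or plurality rule, the population distribution determines the direct effects up to a total error that stays bounded as the number of instruments $J$ grows. With $n$ observations, the minimax normalized error under the majority rule is of order $J^{-1/2}+(J/n)^{1/4}$. In large samples, selection makes $O(\log J)$ mistakes, which is also optimal. We give a consistent estimator of the average treatment effect under a condition that can be checked from the first stage.

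## 1 Introduction

Different instruments for the same treatment often give different estimates. Apart from sampling error, there are two explanations:

(a) Invalidity: some instruments affect the outcome directly.

(b) Heterogeneity: the instruments move different units, and so identify different local average treatment effects (LATEs; Imbens and Angrist, 1994).

An instrument that stands out for reason (a) should be removed or corrected. One that stands out for reason (b) is informative about part of the population. This paper shows how to decide between the two when there are many instruments, and how accurately this can be done.

Most work on IV selection rules out (b). Han (2008), Kang et al. (2016) and Windmeijer et al. (2019) recover a constant effect when a majority of the instruments is valid. Guo et al. (2018) and Windmeijer et al. (2021) need only a plurality. Apfel and Liang (2024) cover several treatments by clustering the just-identified estimates. Guo (2023) and Mei et al. (2026) make inference robust to selection errors. All of these methods need the valid instruments to share one estimand. Apfel and Liang close their paper by asking how violations and heterogeneous effects can be disentangled in general.

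The closest answer we know is that of Apfel et al. (2022). They study a binary treatment and one discrete instrument whose values fall into clubs with equal propensity scores. Under monotonicity, valid values within a club agree again. Sun and Wüthrich (2025) discard instrument values that fail necessary conditions for validity, but may retain invalid ones. The recent preprint *On Instrument Selection Under Heterogeneity* (2026) is on the same topic; we have not been able to compare its results with ours.

We require neither clubs nor monotonicity, and no two valid instruments need have the same estimand. The instruments may be binary. There are three contributions.

1. We split each instrument's reduced form into a causal part and a direct effect. With population moments, the error summed over all instruments is bounded by a constant, although the direct effects may sum to order $\sqrt J$ (Theorem 1).
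2. We estimate average treatment effects (Theorem 2), and we select the valid instruments with $O(\log J)$ mistakes in large samples (Theorem 3).
3. We prove that the rates for separation and selection are minimax optimal under the majority rule. Separation becomes impossible if the invalid instruments may be placed arbitrarily, or if the first stage is unrestricted (Theorem 4).

The main idea is that the LATEs of two instruments can differ only to the extent that the instruments move different units. That overlap can be read from the second moment of the treatment given the instruments. It confines the causal parts of all $J$ reduced forms to an ellipsoid which is thin in almost every direction. Direct effects are outliers from this ellipsoid.

Two ingredients have earlier sources. Recovering second moments of random coefficients from heteroskedasticity goes back to Hildreth and Houck (1968). Once the ellipsoid is known, we face a kernel regression with randomly placed outliers. Chen et al. (2021) study that problem, and the constraint in our Algorithm 3 is adapted from their work. Chinot (2020) analyses Lipschitz losses with corrupted responses. What is new here is the reduction of the IV problem to this regression, the resulting rates, and lower bounds that apply to the whole distribution of the data.

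Section 2 sets out the model. Section 3 gives the method and its properties, and Section 4 the lower bounds. Section 5 works through an example and Section 6 concludes. Appendix A treats binary treatments and computation. All proofs are in Appendix B.

## 2 Model and Assumptions

We observe $n$ independent copies of an outcome $Y\in\mathbb R$, treatments $D\in\mathbb R^P$ and instruments $Z\in\mathbb R^J$, with $2\le J\le n$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\preceq$ the positive semidefinite order. For a symmetric matrix $M$, we obtain $M^\circ$ by setting its diagonal to zero and $M_+$ by setting its negative eigenvalues to zero.

### 2.1 Model Setup

Let $U$ collect the unobserved characteristics of a unit. Its dimension is unrestricted. The model is

$$D=\varepsilon+\gamma'Z,\qquad Y=g(D,Z,U),\tag{1}$$

where the vector $\varepsilon$ and the $J\times P$ matrix $\gamma$, with rows $\gamma_j'$, are functions of $U$. Treatment effects, direct effects and first-stage coefficients may therefore depend on each other in any way.

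**Definition 1.** Instrument $j$ is *valid* if $g(d,z,u)$ does not depend on $z_j$.

Let $Z^{(j)}$ be $Z$ with its $j$th entry replaced by an independent copy $\tilde Z_j$. We decompose the reduced form $\Gamma_j=E[Z_jY]$ as

$$\Gamma_j=\theta_j+\alpha_j,\qquad \theta_j=E\big[Z_j\,g(D,Z^{(j)},U)\big].\tag{2}$$

Thus $\theta_j$ is the reduced form that remains when $Z_j$ can reach the outcome only through the treatment, and $\alpha_j$ is the direct effect. A valid instrument has $\alpha_j=0$.

If $P=1$ and instrument $j$ is valid, then $\theta_j/E\gamma_j$ is its Wald estimand, which is a weighted average of causal slopes (Angrist et al., 2000). In the constant-coefficient model $Y=D'\beta+Z'\alpha+u$ of Apfel and Liang, (2) is the familiar $\Gamma=\gamma\beta+\alpha$.

Write $\nabla g$ for the gradient of $g$ in $d$. The treatment effect of a unit is its average slope,

$$\beta=E[\nabla g(D,Z,U)\mid U],$$

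and $E\beta$ is the average treatment effect.

### 2.2 Assumptions

**Assumption 1 (Instruments).** $Z_1,\dots,Z_J$ and $U$ are mutually independent, with $EZ_j=0$ and $EZ_j^2=1$.

**Assumption 2 (Dose response).** $\nabla g$ is $L$-Lipschitz in $d$, and $E\|\nabla g(D,Z,U)\|^2\le B^2$ for a known $B$.

**Assumption 3 (Moments).** For a known $K\ge\max(1,B,L)$ and all $j$,

$$Ee^{Z_j^2/K^2}\le2,\qquad E\|D\|^8\le K^8,\qquad EY^4\le K^4,\qquad E\|\gamma_j\|^2\le K^2/J.$$

Independent genetic variants and factorial encouragement designs are the leading examples. The last bound says that no instrument dominates the first stage. Theorem 1 does not use it. Throughout, $C$ denotes a constant that depends only on $K$. In particular, it does not depend on $P$.

Under heterogeneity, a bound on the number of invalid instruments is not enough: they might all move a subpopulation that no valid instrument singles out (Theorem 4(c)). We therefore impose the majority or plurality rule instrument by instrument.

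Formally, the function $g$ is drawn once, independently of the sample $(Z_i,U_i)_{i\le n}$, from an unknown distribution. The first stage and the law of $(Z,U)$ are fixed, and Assumptions 1–3 hold for every draw. The symbol $E$ denotes a population mean given $g$, so that $\theta$, $\alpha$ and $E\beta$ depend on the draw. The symbols $\mathbb E$ and $\mathbb P$ refer to the draw and the sample together. We assume one of the following for some $\kappa\in(0,1]$.

**Assumption 4a (Majority).** All invalid instruments lie in a random set $\mathcal I$, drawn together with $g$. The events $\{j\in\mathcal I\}$ are independent, and each has probability at most $(1-\kappa)/2$.

**Assumption 4b (Plurality at resolution $\tau$).** The $\alpha_j$ are independent, and for every $j$,

$$\mathbb P(\alpha_j=0)\ \ge\ \kappa+\sup_{q\in\mathbb R}\mathbb P(\alpha_j\ne0,\ |\alpha_j-q|\le\tau).$$

Assumption 4a restricts only where violations occur. Given $\mathcal I$, an adversary may choose the direct effects and the treatment effects, and may tie both to the first stage. Assumption 4b allows most instruments to be invalid if their direct effects are dispersed. Neither assumption keeps the nonzero $\alpha_j$ away from zero.

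## 3 IV Selection and Estimation Method

### 3.1 What Heterogeneity Can Explain

Define the $J\times J$ overlap matrix $A=E[\gamma\gamma']$. Put $\sigma^2=\operatorname{tr}A$ and $m=\max_jE|Z_j|^3$. For a positive semidefinite $S$, let

$$\mathcal E(S)=\{S^{1/2}f:\|f\|\le B\}.$$

**Lemma 1.** *Under Assumptions 1–3:*

(a) *$\theta=\theta^0+\zeta$, where $\theta^0=E[\gamma\beta]\in\mathcal E(A)$ and $|\zeta_j|\le LmA_{jj}$.*

(b) *$A_{jk}=\frac12E[\|D\|^2Z_jZ_k]$ for $j\ne k$, and $\sigma^2\le E\|D\|^2\le K^2$.*

With a constant first stage, $\mathcal E(A)$ lies in the column space of $\gamma$. This is the restriction behind the Sargan test. In general $A$ has full rank and there is no such equality restriction.

However, the trace of $A$ is bounded. At most $B^2\sigma^2/x^2$ semi-axes of the ellipsoid exceed $x$, however large $J$ is. Heterogeneity therefore acts like a moderate number of additional regressors, and part (b) identifies their first stages. The diagonal of $A$ need not be identified when the instruments are binary, and we will not need it.

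### 3.2 Algorithms

For $\tau\in(0,\infty]$, let $\rho_\tau(x)=\min(|x|,\tau)$.

**Algorithm 1 (Separation).**

1. Compute $\hat\Gamma=n^{-1}\sum_iZ_iY_i$.
2. Compute
$$\hat A=\frac1{2n}\sum_{i=1}^n\min\big(\|D_i\|^2,\sqrt{n/J}\,\big)\,(Z_iZ_i')^\circ,\qquad S=\hat A_+.$$
3. Let $\hat\theta$ minimize $\sum_j\rho_\tau(\hat\Gamma_j-h_j)$ over $h\in\mathcal E(S)$, and set $\hat\alpha=\hat\Gamma-\hat\theta$.

Under the majority rule one can take $\tau=\infty$. Step 3 is then a convex program.

To estimate the average effect of treatment $p$, we look for a combination of instruments that raises this treatment by one unit for everybody and leaves the other treatments unchanged. Let $\mathcal C=\{c:\|c\|_\infty\le K/\sqrt J\}$. With $\iota_p$ the $p$th unit vector, the distance of $c$ from this ideal is

$$v_p(c)=E\|\gamma'c-\iota_p\|^2=c'Ac-2c'E[ZD_p]+1.$$

**Algorithm 2 (Average treatment effect).**

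1. Truncate each $\hat\theta_j$ to $[-K^2/\sqrt J,\,K^2/\sqrt J]$ and call the result $\bar\theta$.
2. Let $\hat c$ minimize $\hat v_p(c)=c'Sc-2c'\,n^{-1}\sum_iZ_iD_{ip}+1$ over $\mathcal C$.
3. Report $\hat c'\bar\theta$.

Under the majority rule with known $\kappa$, selection can be made sharper. We fit the ellipsoid only on a set of instruments that holds a majority in every direction.

**Algorithm 3 (Selection).**

1. Let $x_j$ be the $j$th column of $S^{1/2}$, and let $\lambda=32\kappa^{-2}(\log J)\max_jS_{jj}$. Call a set $W$ of instruments *admissible* if
$$\sum_{j\notin W}x_jx_j'\preceq\Big(\frac12-\frac\kappa4\Big)(S+\lambda I).$$
2. Let $(\tilde W,\tilde\theta)$ minimize $\sum_{j\in W}(\hat\Gamma_j-h_j)^2$ over admissible $W$ and $h\in\mathcal E(S)$.
3. For a threshold $t\in(0,1]$, select $\hat{\mathcal V}=\{j:|\hat\Gamma_j-\tilde\theta_j|\le t/\sqrt J\}$.

### 3.3 Selection and Estimation Properties

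Define the rate

$$R_{J,n}=J^{-1/2}+(J/n)^{1/4}.$$

We allow $n=\infty$. This means that population moments replace sample moments, so that $\hat\Gamma=\Gamma$ and $\hat A=A^\circ$.

**Theorem 1 (Separation).** *Let Assumptions 1–3 hold. Suppose that either Assumption 4a holds and $\tau\in(0,\infty]$ is arbitrary, or Assumption 4b holds at resolution $\tau$. Then*

$$\frac1{\sqrt J}\,\mathbb E\sum_{j=1}^J\rho_\tau(\hat\alpha_j-\alpha_j)\le\frac C\kappa R_{J,n}.$$

*For $n=\infty$,*

$$\mathbb E\sum_{j=1}^J\rho_\tau(\hat\alpha_j-\alpha_j)\le\frac{7B\sigma+3Lm\sigma^2}{\kappa}.$$

*Both bounds also hold for $\hat\theta-\theta$.*

A direct effect of the same size as a first-stage coefficient is of order $J^{-1/2}$. If a fixed share of instruments has such effects, $J^{-1/2}\|\alpha\|_1$ is of order one. The theorem recovers these effects with vanishing relative error whenever $J\to\infty$ and $J/n\to0$.

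**Theorem 2 (Causal effects).** *Under the conditions of Theorem 1, with $\tau\ge1/(K\sqrt J)$,*

$$\mathbb E\sup_{c\in\mathcal C}|c'(\bar\theta-\theta)|\le\frac C\kappa R_{J,n},\qquad
\mathbb E\,|\hat c'\bar\theta-E\beta_p|\le B\min_{c\in\mathcal C}\sqrt{v_p(c)}+\frac C\kappa R_{J,n}.$$

The first bound covers weighted averages of LATEs, including those of the invalid instruments. The second gives consistency for the unweighted average effect when $\min_{\mathcal C}v_p\to0$. The proof shows that $\hat v_p$ estimates $v_p$ uniformly, so this condition can be checked without outcome data. It fails, for example, if a fixed share of units responds to no instrument.

For a selected set $\hat{\mathcal V}$, let $N_t$ be the number of mistakes. A mistake is a valid instrument that is left out, or an instrument with $|\alpha_j|>2t/\sqrt J$ that is included.

Suppose that we threshold $|\hat\alpha_j|$ at $t/\sqrt J\le\tau$. Each mistake then adds at least $t/\sqrt J$ to the sum in Theorem 1. Under either rule, the expected share of mistakes is therefore at most $CR_{J,n}/(\kappa t)$. Algorithm 3 replaces $R_{J,n}$ by $R_{J,n}^2\log J$.

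**Theorem 3 (Selection).** *Under Assumptions 1–3 and 4a, Algorithm 3 satisfies*

$$\mathbb EN_t\le\frac{C\log J}{\kappa^3t^2}\Big(1+\sqrt{J^3/n}\Big).$$

## 4 Limits to Separation

Our algorithms use only a few moments. The next theorem shows that the rest of the distribution cannot improve the rates for separation and selection.

Fix $\pi\in(0,1/2)$. Let $\mathcal M$ be the class of models with $P=1$ and $Z_j=\pm1$ that satisfy Assumptions 1–3 and 4a. Here $\kappa=1-2\pi$, and $B=L=K$ is a sufficiently large absolute constant. For $n=\infty$, an estimator may be any function of the distribution of $(Y,D,Z)$.

**Theorem 4 (Lower bounds).** *There is $c_\pi>0$ such that the following hold for all $J\ge1/c_\pi$ and $J\le n\le\infty$.*

(a) *Every estimator has $\sup_{\mathcal M}J^{-1/2}\,\mathbb E\|\hat\alpha-\alpha\|_1\ge c_\pi R_{J,n}$.*

(b) *For $t<1/2$, every selection rule has $\sup_{\mathcal M}\mathbb EN_t\ge c_\pi\log J$.*

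(c) *If Assumption 4a is replaced by the condition that at most $\pi J$ instruments are invalid, the supremum in (a) is at least $c_\pi$.*

(d) *The supremum in (a) is also at least $c_\pi$ if $\mathcal M$ is enlarged by models in which all instruments are valid but the first stage is not additive.*

By Theorems 1 and 4(a), $R_{J,n}$ is the minimax rate, and a convex program attains it. The term $J^{-1/2}$ is an identification gap that no sample size removes. The term $(J/n)^{1/4}$ is the cost of learning which units each instrument moves.

Part (b) shows that Theorem 3 has the optimal order when $n\ge J^3$. In particular, exact selection, which is attainable with constant effects, is impossible here. Part (c) applies even if 99% of the instruments are valid.

## 5 An Example

Split the population into two equal halves, with treatment effects 0 and 1. Split the instruments into two equal blocks. Each block has first-stage coefficient $J^{-1/2}$ in one half of the population and zero in the other. The valid instruments then have Wald estimands 0 and 1.

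Let each instrument be invalid with probability 0.4, independently of the others. Give each invalid instrument a linear direct effect that brings its Wald estimand to 5.

For large $J$, the estimands 0, 1 and 5 have shares close to 0.3, 0.3 and 0.4. About 60% of the instruments are valid, but the largest group is entirely invalid. All instruments have the same average first stage, so grouping on it does not help. The limiting values are as follows.

| Method | Limit |
|---|---|
| Largest group of agreeing instruments | 5 |
| Two-stage least squares with all instruments | 2.3 |
| Median of the Wald estimands | 1 |
| Algorithm 2 | 0.5 |

The average treatment effect is 0.5. The last row follows from Theorem 2, because Assumption 4a holds with $\kappa=0.2$ and $c_j=2/\sqrt J$ gives $v_1(c)=0$.

## 6 Conclusion

Heterogeneous effects can explain only a limited part of the disagreement among many instruments, and the first stage reveals which part. This is enough to recover direct effects under a majority or plurality rule, at a rate that is optimal under the majority rule.

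Several questions remain open. Our results need many independent instruments, so they do not cover correlated shares in shift-share designs. We have not shown that the rate for the average treatment effect is optimal, and we have not derived a limit distribution for it.

## Appendix A: Extensions and Discussion

### A.1 Binary Treatments

A binary treatment does not have an additive first stage. The population result still holds whenever the overlap matrix is identified.

**Proposition 1.** *Let $D=d(Z,U)\in\{0,1\}$ and $Y=g_0(Z,U)+\beta(U)D$, with $E\beta^2\le B^2$ and $EY^2<\infty$. Define $\gamma_j=E[Z_jD\mid U]$ and $A=E[\gamma\gamma']$. Let Assumption 1 hold, together with 4a or 4b as in Theorem 1. Suppose that one of the following holds:*

(i) *Imbens–Angrist monotonicity: for all $z,\tilde z$, either $d(z,\cdot)\ge d(\tilde z,\cdot)$ or $d(z,\cdot)\le d(\tilde z,\cdot)$.*

(ii) *We also observe an independent copy $\tilde Z$ of the instruments and the treatment $d(\tilde Z,U)$.*

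*Then $A$ is identified. Algorithm 1 with $\hat\Gamma=\Gamma$ and $\hat A=A^\circ$ satisfies $\mathbb E\sum_j\rho_\tau(\hat\alpha_j-\alpha_j)\le7B/(2\kappa)$.*

### A.2 Computation

With $\tau=\infty$, Algorithm 1 needs one eigendecomposition and one second-order cone program. Algorithm 2 adds a convex quadratic program. Both run in time polynomial in $n$, $J$ and $P$, and neither enumerates the $\binom JP$ just-identified models. Algorithm 1 with finite $\tau$ and Algorithm 3 are nonconvex. Our results concern their global minimizers, and we make no claim about their running time.

## Appendix B: Proofs

The compact convex set $\mathcal E(S)$ has support function $v\mapsto B(v'Sv)^{1/2}$. Support functions add under sums of sets, and the square root is subadditive. Hence, for positive semidefinite matrices,

$$A\preceq S_1+S_2\quad\Longrightarrow\quad\mathcal E(A)\subseteq\mathcal E(S_1)+\mathcal E(S_2).\tag{3}$$

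### B.1 Proof of Lemma 1

(a) Put $D^{(j)}=\varepsilon+\gamma'Z^{(j)}$, so that $D-D^{(j)}=\gamma_j(Z_j-\tilde Z_j)$. Let $Y^{(j)}$ and $G^{(j)}$ be the values of $g$ and $\nabla g$ at $(D^{(j)},Z^{(j)},U)$. By Taylor's theorem,

$$g(D,Z^{(j)},U)=Y^{(j)}+(Z_j-\tilde Z_j)\gamma_j'G^{(j)}+T_j,\qquad|T_j|\le\tfrac L2\|\gamma_j\|^2(Z_j-\tilde Z_j)^2.$$

The pair $(Z^{(j)},U)$ is independent of $Z_j$ and has the law of $(Z,U)$. Multiplying by $Z_j$ and taking means gives $\theta_j=E[\gamma_j'\beta]+\zeta_j$, where

$$|\zeta_j|=|E[Z_jT_j]|\le\tfrac L2A_{jj}\big(E|Z_j|^3+E|Z_j|\big)\le LmA_{jj}.$$

Jensen's inequality gives $E\|\beta\|^2\le B^2$. For every $v$, Cauchy–Schwarz then gives $v'\theta^0=E[(\gamma'v)'\beta]\le B(v'Av)^{1/2}$. Hence $\theta^0\in\mathcal E(A)$.

(b) Expand

$$\|D\|^2=\|\varepsilon\|^2+2\sum_l\varepsilon'\gamma_lZ_l+\sum_{l,q}\gamma_l'\gamma_qZ_lZ_q.$$

Its mean is $E\|\varepsilon\|^2+\sigma^2$. After multiplication by $Z_jZ_k$ with $j\neq k$, only the two terms with $\{l,q\}=\{j,k\}$ can have nonzero mean. ∎

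### B.2 Estimation of the Overlap Matrix

**Lemma 2.** *Let $\eta=\|\hat A-A^\circ\|$. Then $\mathbb E\eta\le C\sqrt{J/n}$ and $\mathbb E\|\hat\Gamma-\Gamma\|^2\le CJ/n$.*

*Proof.* The second claim follows from $E[Z_j^2Y^2]\le C$.

For the first, fix a unit vector $v$ and let $M=\sqrt{n/J}$. Put $Q=(v'Z)^2-\sum_jv_j^2Z_j^2$. The $Z_j$ are independent, centred and sub-Gaussian, so $(E|Q|^k)^{1/k}\le Ck$ for all $k\ge1$.

The quantity $v'\hat Av$ is the sample mean of $X=\frac12\min(\|D\|^2,M)\,Q$. By Lemma 1(b) and Cauchy–Schwarz,

$$|EX-v'A^\circ v|\le E[\|D\|^4|Q|]/M\le C/M.$$

For $k\ge2$, Cauchy–Schwarz also gives

$$E|X|^k\le M^{k-2}E[\|D\|^4|Q|^k]\le\tfrac12k!\,C^2(CM)^{k-2}.$$

Under this moment condition, Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) bounds $|v'\hat Av-EX|$ by $C(\sqrt{u/n}+Mu/n)$ with probability at least $1-2e^{-u}$.

The unit sphere has a $1/4$-net with at most $9^J$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. Taking $u=xJ$ with $x\ge3$ gives

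$$\mathbb P\big(\eta>Cx\sqrt{J/n}\big)\le2\cdot9^Je^{-xJ}\le2e^{3-x}.$$

Integrating over $x$ proves the claim. ∎

We record three consequences.

First, let $\Lambda=\eta I+\operatorname{diag}(A)$ and $s^2=\operatorname{tr}\Lambda=\sigma^2+J\eta$. Then $A\preceq\hat A+\Lambda\preceq S+\Lambda$. By (3),

$$\theta^0=h+w,\qquad h\in\mathcal E(S),\qquad\|w\|_1\le Bs,\qquad\|w\|^2\le B^2\big(\eta+\max_jA_{jj}\big).\tag{4}$$

The bounds on $w$ hold because $w\in\mathcal E(\Lambda)$ and $\Lambda$ is diagonal. It follows that

$$\hat\Gamma=h+\alpha+e,\qquad e=(\hat\Gamma-\Gamma)+\zeta+w.\tag{5}$$

Second, let $\Pi$ project onto the eigenvectors of $\hat A$ with positive eigenvalues. Since $\hat A\preceq A+\eta I$,

$$\operatorname{tr}S=\operatorname{tr}(\Pi\hat A)\le s^2.\tag{6}$$

Third, since $A\succeq0$, no eigenvalue of $\hat A$ lies below $-\|\hat A-A\|$. Hence

$$\|S-A\|\le2\|\hat A-A\|\le2(\eta+K^2/J).\tag{7}$$

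The matrix $S$ depends only on $(D_i,Z_i)_{i\le n}$. It is therefore independent of $g$ and $\mathcal I$.

### B.3 Proof of Theorem 1

We first show that a departure from the truth raises the loss on average. We then make this uniform over the ellipsoid, and finally apply it to $\hat\theta$. Write $\rho=\rho_\tau$. This function is even, subadditive and 1-Lipschitz.

*Part 1.* We construct independent random 1-Lipschitz functions $\phi_j$, with $\phi_j(0)=0$, such that for all $x$,

$$\rho(\alpha_j-x)-\rho(\alpha_j)\ge\phi_j(x),\qquad\bar\phi_j(x):=\mathbb E\phi_j(x)\ge\kappa\rho(x).\tag{8}$$

Under Assumption 4a, take $\phi_j=\rho$ for $j\notin\mathcal I$ and $\phi_j=-\rho$ for $j\in\mathcal I$. The first inequality follows from $\alpha_j=0$ in one case and from subadditivity in the other. The second follows from $\mathbb P(j\in\mathcal I)\le(1-\kappa)/2$.

Under Assumption 4b, take $\phi_j(x)=\rho(\alpha_j-x)-\rho(\alpha_j)$. Let $p_j=\mathbb P(\alpha_j=0)$ and

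$$H(x)=\mathbb E\big[(\tau-|\alpha_j-x|)_+\,1\{\alpha_j\ne0\}\big].$$

Then $\bar\phi_j(x)=p_j\rho(x)-[H(x)-H(0)]$. The assumption gives $0\le H\le(p_j-\kappa)\tau$. The function $H$ is Lipschitz, and the assumption also gives $|H'|\le p_j-\kappa$ almost everywhere. Thus $H(x)-H(0)\le(p_j-\kappa)\rho(x)$, which proves (8).

*Part 2.* Define

$$\Omega=\sup_{\delta\in2\mathcal E(S)}\sum_j\big[\bar\phi_j(\delta_j)-\phi_j(\delta_j)\big].$$

Condition on $S$, which is independent of the $\phi_j$. Let $\nu_1,\dots,\nu_J$ be independent random signs.

The contraction lemma states that applying 1-Lipschitz maps to the coordinates of $\delta$ does not increase $\mathbb E\sup_\delta\nu'\delta$ (Shalev-Shwartz and Ben-David, 2014, Lemma 26.9). Symmetrization, contraction and (6) give

$$\mathbb E\Omega\le2\,\mathbb E\sup_\delta\sum_j\nu_j\phi_j(\delta_j)\le2\,\mathbb E\sup_\delta\nu'\delta=4B\,\mathbb E(\nu'S\nu)^{1/2}\le4Bs,$$

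with all expectations conditional on the first-stage data.

*Part 3.* Put $\delta=\hat\theta-h\in2\mathcal E(S)$. Since $h$ is feasible, (5) gives

$$\sum_j\rho(\alpha_j+e_j-\delta_j)\le\sum_j\rho(\alpha_j+e_j).$$

The Lipschitz property and (8) imply $\sum_j\phi_j(\delta_j)\le2\|e\|_1$. Hence

$$\kappa\sum_j\rho(\delta_j)\le2\|e\|_1+\Omega.$$

Now $\hat\alpha-\alpha=e-\delta$, while $\hat\theta-\theta=\delta-w-\zeta$ and $\hat\theta-\theta^0=\delta-w$. Also $\|\zeta\|_1\le Lm\sigma^2$ and $\kappa\le1$. By subadditivity and (4), the expected sum of $\rho$ over the coordinates of each of these three vectors is at most

$$\kappa^{-1}\big(3\,\mathbb E\|\hat\Gamma-\Gamma\|_1+3Lm\sigma^2+7B\,\mathbb Es\big).\tag{9}$$

For $n=\infty$ we have $\hat\Gamma=\Gamma$ and $s=\sigma$, which gives the second bound.

For finite $n\ge J$, Lemma 2 gives $\mathbb E\|\hat\Gamma-\Gamma\|_1\le CJ/\sqrt n\le CJ^{3/4}n^{-1/4}$ and $\mathbb Es\le K+CJ^{3/4}n^{-1/4}$. Since $m\le C$, (9) is at most $C\kappa^{-1}\sqrt J\,R_{J,n}$. ∎

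### B.4 Proof of Theorem 2

We have $|\theta^0_j|\le BA_{jj}^{1/2}\le K^2/\sqrt J$. Since $\tau\ge1/(K\sqrt J)$,

$$|\bar\theta_j-\theta^0_j|\le\min\big(|\hat\theta_j-\theta_j^0|,\,2K^2/\sqrt J\big)\le2K^3\rho_\tau(\hat\theta_j-\theta^0_j).$$

By (9), $\mathbb E\sup_{c\in\mathcal C}|c'(\bar\theta-\theta^0)|\le CR_{J,n}/\kappa$. The first claim follows, because $|c'\zeta|\le C/\sqrt J$ on $\mathcal C$.

For every $c$, Cauchy–Schwarz gives

$$|c'\theta^0-E\beta_p|=\big|E[(\gamma'c-\iota_p)'\beta]\big|\le B\sqrt{v_p(c)}.$$

Let $\Delta=\sup_{\mathcal C}|\hat v_p-v_p|$. Since $\|c\|\le K$ on $\mathcal C$,

$$\Delta\le K^2\|S-A\|+2K\Big\|n^{-1}\sum_iZ_iD_{ip}-E[ZD_p]\Big\|.$$

By (7), Lemma 2 and $E[Z_j^2D_p^2]\le C$, we get $\mathbb E\Delta\le CR_{J,n}^2$. Finally, $v_p(\hat c)\le\min_{\mathcal C}v_p+2\Delta$. Taking square roots and combining these bounds proves the second claim. ∎

### B.5 Proof of Theorem 3

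We show that $V=\mathcal I^c$ is admissible with high probability. We then use the fact that two admissible sets overlap in every direction.

*Part 1.* Condition on $S$. If $S=0$, every set is admissible. Otherwise let $y_j=(S+\lambda I)^{-1/2}x_j$. Then $\sum_jy_jy_j'\preceq I$ and $\|y_j\|^2\le b:=\kappa^2/(32\log J)$.

The matrices $X_j=(1\{j\in\mathcal I\}-\mathbb P(j\in\mathcal I))\,y_jy_j'$ are independent and centred. They satisfy $\|X_j\|\le b$ and $\|\sum_j\mathbb EX_j^2\|\le b/4$. The matrix Bernstein inequality (Tropp, 2012, Theorem 1.4) therefore gives

$$\mathbb P\Big(\lambda_{\max}\Big(\sum_jX_j\Big)\ge\frac\kappa4\Big)\le J\exp\Big(-\frac{\kappa^2/32}{b/4+b\kappa/12}\Big)\le J^{-2}.$$

Outside this event, $\sum_{j\in\mathcal I}y_jy_j'\preceq(\frac12-\frac\kappa4)I$. This says that $V$ is admissible.

*Part 2.* Suppose that $V$ is admissible. Then $(V,h)$ is feasible in Algorithm 3, and (5) gives

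$$\sum_{j\in\tilde W}(\hat\Gamma_j-\tilde\theta_j)^2\le\|e\|^2.$$

Write $\delta=\tilde\theta-h=S^{1/2}f$ with $\|f\|\le2B$, so that $\delta_j=x_j'f$. For $j\in V$ we have $\delta_j=e_j-(\hat\Gamma_j-\tilde\theta_j)$. Using the admissibility of both $V$ and $\tilde W$,

$$4\|e\|^2\ \ge\sum_{j\in V\cap\tilde W}\delta_j^2\ \ge\ \|\delta\|^2-\Big(1-\frac\kappa2\Big)\big(\|\delta\|^2+4B^2\lambda\big).$$

Hence $\|\delta\|^2\le8(\|e\|^2+B^2\lambda)/\kappa$.

Since $\hat\Gamma-\tilde\theta-\alpha=e-\delta$, a mistake at $j$ requires $|e_j-\delta_j|>t/\sqrt J$. Therefore

$$N_t\le Jt^{-2}\|e-\delta\|^2\le CJ\,\frac{\|e\|^2+\lambda}{\kappa t^2}.$$

Lemmas 1 and 2 and (4) give $\mathbb E\|e\|^2\le CR_{J,n}^2$. Lemma 2 and (7) give $\mathbb E\lambda\le C\kappa^{-2}R_{J,n}^2\log J$. The exceptional event adds at most $J\cdot J^{-2}$ to $\mathbb EN_t$. The result follows from $JR_{J,n}^2\le2(1+\sqrt{J^3/n})$. ∎

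### B.6 Proof of Theorem 4

Let $\bar\gamma=J^{-1/2}(1,\dots,1)'$. In every model below, $E\gamma=\bar\gamma$ whenever the first stage is additive, and $g(d,z,U)=b(z,U)\,d$ for some slope $b$. Since $g$ is linear in $d$, Lemma 1 gives $\theta=E[\gamma\beta]$ exactly in the additive models.

Given $Z$, both $b$ and $D-\bar\gamma'Z$ will be centred Gaussian. Each has variance at most $2+Z'\Sigma Z$ for some $\Sigma\succeq0$ with trace at most one. By Khintchine's inequality their eighth moments are bounded by an absolute constant, as is that of $\bar\gamma'Z$. Also $E\gamma_j^2\le2/J$. So Assumptions 1–3 hold when $K$ is large enough.

The set $\mathcal I$ contains each instrument independently with probability $\pi$.

The following lemma gives a valid and an invalid model with exactly the same distribution.

**Lemma 3.** *Let $\gamma=\bar\gamma+\xi a+\tilde\gamma$, where $a$ is a fixed vector with $\|a\|\le1$. Suppose that $\varepsilon$ and $\xi$ are standard normal, and that $\varepsilon$, $\xi$ and $\tilde\gamma$ are independent. Put $x=a'Z$, and consider the slopes*

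$$b_0=\xi,\qquad b_1=\frac{(x^2-1)\xi+2x\varepsilon}{1+x^2}.$$

*They give the same distribution of $(Y,D,Z)$. Under $b_0$ all instruments are valid. Under $b_1$ all instruments outside the support of $a$ are valid, and $\alpha=\varrho a$ for some $\varrho\ge1$.*

*Proof.* Condition on $Z$ and $\tilde\gamma$. Each slope is jointly normal with $\varepsilon+x\xi$, has mean zero and variance one, and has covariance $x$ with $\varepsilon+x\xi$. So the two distributions agree. In particular, both models have $\Gamma=E[\gamma\xi]=a$.

The law of $x$ is symmetric. Under $b_1$ we therefore have $\beta=(1-\varrho)\xi$, where $\varrho=E[2/(1+x^2)]$. Thus $\theta=(1-\varrho)a$ and $\alpha=\varrho a$. Jensen's inequality gives $\varrho\ge2/(1+\|a\|^2)\ge1$. ∎

By the triangle inequality, the $\ell_1$ risks of any estimator in the two models of Lemma 3 sum to at least $\|a\|_1$. This holds for every $n\le\infty$.

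*Part (a), the term $J^{-1/2}$.* Let $\gamma_j=J^{-1/2}(1+\xi_j)$, where $\varepsilon,\xi_1,\dots,\xi_J$ are independent standard normal. This first stage does not depend on $\mathcal I$. For nonempty $\mathcal I$, put

$$\xi=|\mathcal I|^{-1/2}\sum_{j\in\mathcal I}\xi_j,\qquad a_j=(J|\mathcal I|)^{-1/2}\,1\{j\in\mathcal I\}.$$

The vector $\tilde\gamma=\gamma-\bar\gamma-\xi a$ is jointly Gaussian with $\xi$ and uncorrelated with it. So Lemma 3 applies.

Consider the member of $\mathcal M$ that draws $\mathcal I$ and uses $b_0$, and the member that draws $\mathcal I$ and uses $b_1$. Both set $Y=0$ if $\mathcal I$ is empty. Their $\ell_1$ risks sum to at least

$$\mathbb E\|a\|_1=\mathbb E\sqrt{|\mathcal I|/J}\ge\pi.$$

*Part (a), the term $(J/n)^{1/4}$.* We use Assouad's method. Let $n<\infty$ and $\mu=\frac18\sqrt{J/n}$. For $u\in\{\pm1\}^J$, put

$$a=\sqrt{\mu/J}\,u,\qquad x=\sum_{j\in\mathcal I}a_jZ_j,\qquad y=\sum_{j\notin\mathcal I}a_jZ_j.$$

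With $\xi,\varepsilon_0,\varepsilon_1,\varepsilon_2$ independent standard normal, set

$$D=\varepsilon_0+\varepsilon_1+(\bar\gamma+\xi a)'Z,\qquad b=\xi+\varepsilon_2-x\varepsilon_0.$$

Each $u$ defines a member of $\mathcal M$. Given $Z$, the pair $(b,\,D-\bar\gamma'Z)$ is centred normal with covariance

$$\Psi=\begin{pmatrix}2+x^2&y\\y&2+(x+y)^2\end{pmatrix}.$$

The independent terms $\varepsilon_1$ and $\varepsilon_2$ ensure that $\Psi\succeq I$. We have $\Gamma_j=E[Z_jy]$ and $\theta=a$. So $\alpha_j=-a_j$ for $j\in\mathcal I$.

Fix $\mathcal I$ and $j\in\mathcal I$. Flip $u_j$, and call the new covariance $\tilde\Psi$. With $x_0=x-a_jZ_j$,

$$\|\Psi-\tilde\Psi\|_F^2=16a_j^2\big[x_0^2+(x_0+y)^2\big].$$

This has mean at most $32\mu^2/J$. The two Kullback–Leibler divergences between the normal laws sum to

$$\tfrac12\operatorname{tr}\big[\tilde\Psi^{-1}(\Psi-\tilde\Psi)\Psi^{-1}(\Psi-\tilde\Psi)\big]\le\tfrac12\|\Psi-\tilde\Psi\|_F^2.$$

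An observation is a function of $(Z,b,D)$. So the divergence between the two samples is at most $16n\mu^2/J=1/4$. By Pinsker's inequality, their total variation distance is below $1/2$.

The two values of $\alpha_j$ differ by $2\sqrt{\mu/J}$. The expected error $|\hat\alpha_j-\alpha_j|$, averaged over the two signs, is therefore at least $\frac12\sqrt{\mu/J}$. Sum over $j\in\mathcal I$, and average over $u$ and $\mathcal I$. Some $u$ then has risk at least

$$\frac\pi2\sqrt{\mu J}=\frac{\pi}{2\sqrt8}\,\sqrt J\,(J/n)^{1/4}.$$

The larger of the two lower bounds is at least their average. This proves (a).

*Part (b).* Let $k=\lfloor\log J/(2\log(1/\pi))\rfloor$, which is positive for large $J$. Divide the instruments into $\lfloor J/k\rfloor$ blocks of size $k$ and one remainder block. For $j$ in block $T$, let $\gamma_j=J^{-1/2}(1+\xi_T)$, where $\varepsilon$ and the $\xi_T$ are independent standard normal.

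Since $\pi^k\ge J^{-1/2}$, some block of size $k$ lies inside $\mathcal I$ with probability at least $1-\exp(-\lfloor J/k\rfloor/\sqrt J)$. This is at least $1/2$ for large $J$.

On that event, apply Lemma 3 to the first such block $T$, with $\xi=\xi_T$ and $a_j=J^{-1/2}1\{j\in T\}$. Otherwise set $Y=0$. This defines two members of $\mathcal M$ with the same distribution.

Every $j\in T$ is valid in one member, and has $\alpha_j\ge J^{-1/2}>2t/\sqrt J$ in the other. The two expected numbers of mistakes therefore sum to at least $k/2$.

*Part (c).* Fix a set $T$ of $\lfloor\pi J\rfloor$ instruments. Apply Lemma 3 with $\tilde\gamma=0$ and $a_j=J^{-1/2}1\{j\in T\}$. The two risks sum to at least $\lfloor\pi J\rfloor/\sqrt J$.

*Part (d).* Let $x=J^{-1/2}\sum_{j\in\mathcal I}Z_j$. With $\varepsilon,\xi$ independent standard normal, compare

$$D=\bar\gamma'Z+\varepsilon,\quad b=\frac{x\varepsilon+\xi}{\sqrt{1+x^2}}
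\qquad\text{and}\qquad
D=\bar\gamma'Z+\frac{\varepsilon+x\xi}{\sqrt{1+x^2}},\quad b=\xi.$$

The first model belongs to $\mathcal M$. For each value of $\mathcal I$, the second is a model with only valid instruments.

Given $Z$, the pair $(b,\,D-\bar\gamma'Z)$ is centred normal in both models, with unit variances and covariance $x/\sqrt{1+x^2}$. So the distributions agree.

In the first model $\gamma$ is constant and $E\beta=0$. Hence $\theta=0$ and $\alpha_j=E[Z_jx/\sqrt{1+x^2}]$. Put $q=|\mathcal I|/J=Ex^2$, and note that $Ex^4\le3q^2$. For $q>0$, apply Jensen's inequality under the probability measure with density $x^2/q$. This gives

$$J^{-1/2}\|\alpha\|_1\ge E\frac{x^2}{\sqrt{1+x^2}}\ge\frac q{\sqrt{1+3q}}\ge\frac q2.$$

The second model has $\alpha=0$. Averaging over $\mathcal I$ shows that the worst normalized risk is at least $\pi/4$. ∎

### B.7 Proof of Proposition 1

Since $Z_j$ is independent of $(Z^{(j)},U)$, definition (2) gives $\theta_j=E[Z_j\beta D]=E[\gamma_j\beta]$. Thus $\theta\in\mathcal E(A)$, as in Lemma 1, with $\zeta=0$.

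The $Z_j$ are centred and orthonormal. Bessel's inequality gives $\sum_j\gamma_j^2\le\operatorname{Var}(D\mid U)\le1/4$, so $\sigma\le1/2$.

For an independent copy $\tilde Z$ of $Z$,

$$A_{jk}=E\big[Z_j\tilde Z_k\,d(Z,U)\,d(\tilde Z,U)\big].$$

Under (ii) this is an observed moment. Under (i) it equals $E[Z_j\tilde Z_k\min\{p(Z),p(\tilde Z)\}]$, where $p(z)=E[D\mid Z=z]$ is identified.

For $n=\infty$, the proof of (9) uses the model only through the decomposition $\theta=\theta^0+\zeta$ with $\theta^0\in\mathcal E(A)$, and through the fact that $A$ does not depend on $g$. Setting $\zeta=0$ and $s=\sigma\le1/2$ in (9) gives the bound. ∎
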